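# A short proof that simplicial spheres can have transversal ratio tending to 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novik and Zheng proved that for odd $d\ge5$ there are simplicial $(d-1)$-spheres in which $2/5-o(1)$ of the vertices are needed to meet all facets. We give a one-page elementary proof, valid for all $d\ge 5$, with $1$ in place of $2/5$. The constant $1$ was previously obtained by Dobbins and Lee from the density Hales–Jewett theorem. Our proof uses one explicit polytope and a union bound, and it gives a polynomial rate of convergence. The same union bound also settles the remaining case of $3$-spheres.

## 1. Introduction

A *transversal* of a simplicial sphere $\Delta$ is a set of vertices that meets every facet. Let $\tau(\Delta)$ be the least size of a transversal, and put

$$\mu_d(n)=\max\{\tau(\Delta)/n:\ \Delta \text{ a simplicial $(d-1)$-sphere with $n$ vertices}\},\qquad \mu_d=\limsup_{n\to\infty}\mu_d(n).$$

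### Previous results

- Briggs, Dobbins and Lee [1] showed that $\mu_3=1/2$, $\mu_4\ge 11/21$ and $\mu_{2k-1}\ge1/k$. Cyclic polytopes give $\mu_{2k}\ge1/2$ [1, 6].
- The main theorem of Novik and Zheng [7] is that **$\mu_d\ge2/5$ for all odd $d\ge5$.** They give two proofs. Each starts from an earlier construction of highly neighborly spheres, identifies several families of facets, and analyzes the gaps in a transversal by cases.
- In [8] they obtained $2/5$ for polytopes, using sewing. They also proved $\mu_4\ge4/7$, $\mu_5\ge1/2$ and $\mu_6\ge6/11$. (An earlier version of [8] states $5/8$ in place of $4/7$.)
- Dobbins and Lee [3] proved that $\mu_d=1$ for all $d\ge5$, even for simplicial polytopes. They realize the Hales–Jewett hypergraph as a set of facets through a sequence of perturbations, and then apply the density Hales–Jewett theorem. The resulting convergence is extremely slow. They ask for the true rate, and they conjecture that the value is also $1$ for $d=4$, for both spheres and polytopes.

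### What is new

Our main contribution is the short proof, in Section 2, of the following statement. It contains the main theorem of [7].

**Theorem 1.** *Let $d\ge5$ and $m>2d$ be integers. There is a simplicial $(d-1)$-sphere $\Delta$ with $n=m^{d+4}$ vertices and $\tau(\Delta)>(1-2d/m)\,n$. Hence $\mu_d=1$. In particular, $\mu_d\ge 2/5$.*

Unlike [7, 8], the proof needs no squeezed, sewn or recursively defined spheres, and no case analysis. Unlike [3], it needs no Ramsey-type theorem and no sequence of perturbations. The simplification is to allow facets with many vertices and then choose one simplex at random inside each of them. We do not claim that the resulting spheres are polytopal or neighborly.

The method also gives two results that, to our knowledge, are new. Neither is needed for Theorem 1.

**Corollary 2.** *For fixed $d\ge5$, we have $\mu_d(n)\ge 1-O(n^{-1/(d+4)})$.*

**Theorem 3.** *$\lim_{n\to\infty}\mu_4(n)=1$.*

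Theorem 3 proves the conjecture of Dobbins and Lee for spheres, though not for $4$-polytopes. It completes the determination of the numbers $\mu_d$ asked for in [7].

### Sources of the ideas

Lifting a slightly bent planar configuration so that squares of linear forms define facets is an idea of Dobbins and Lee [3]. Our map $\varphi$ below is an explicit variant of their lift. Triangulating non-simplex cells independently appears in Pfeifle and Ziegler [9]. So does the stack of parallel surfaces used in Section 4, which goes back to Eppstein, Kuperberg and Ziegler [5]. Making a random choice on each line of an incidence structure is a standard device in Ramsey theory; see, for example, [4].

### Textbook facts used

We use the following facts; see [10, Example 0.6] and [2, Section 4.3].

**(A)** Any $k\ge d\ge3$ distinct points on the moment curve $(t,t^2,\dots,t^{d-1})$ are the vertices of a simplicial $(d-1)$-polytope, called a *cyclic polytope*. Any $d$ of them are affinely independent.

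**(B)** The boundary complex of a polytope can be triangulated without new vertices (a pulling triangulation).

**(C)** Any full-dimensional simplex spanned by vertices of a polytope $Q$ belongs to a triangulation of $Q$ without new vertices (a placing triangulation that starts with this simplex).

## 2. Proof of Theorem 1

**Lemma.** *Let $m\ge d\ge2$ and $D=m^{d+2}$. Suppose we are given $D$ partitions of an $n$-element set $V$, each into at most $2n/m$ blocks of size at most $m$. Suppose that blocks from different partitions share at most one element. Then one can mark a $d$-subset of each block of size at least $d$ so that every $S\subseteq V$ with $|S|\ge 2dn/m$ contains a marked set.*

*Proof.* Choose the marked sets uniformly and independently. Fix $S$, and call a block *rich* if it contains at least $d$ elements of $S$.

In each partition, the blocks that are not rich cover at most $(d-1)\cdot 2n/m$ elements of $S$. The rich blocks therefore cover at least $2n/m$ elements, so there are at least $2n/m^2$ of them. Over all partitions, this gives at least $2nm^d$ distinct rich blocks.

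The marked set of a rich block lies in $S$ with probability at least $m^{-d}$. So $S$ contains no marked set with probability at most
$$(1-m^{-d})^{2nm^d}\le e^{-2n}.$$
There are at most $2^n$ sets $S$, and $2^ne^{-2n}<1$. ∎

**The grid.** Let $D=m^{d+2}$ and $V=\{1,\dots,m\}\times\{1,\dots,Dm\}$, so that $|V|=m^{d+4}=n$. A *line* is a nonempty set of the form
$$L_{a,b}=\{(x,y)\in V: y=ax+b\},\qquad a\in\{0,\dots,D-1\},\quad b\in\mathbb Z .$$
The lines of each slope $a$ partition $V$ into blocks of size at most $m$. There are at most $2Dm=2n/m$ such blocks, since $-Dm<b\le Dm$. Using the Lemma, mark a $d$-subset of each line that has at least $d$ points.

It now suffices to find a simplicial $(d-1)$-sphere with vertex set $V$ in which every marked set is a facet. Indeed, the complement of a transversal then contains no marked set, so it has fewer than $2dn/m$ elements.

**The polytope.** Put $\varepsilon=m^{-d}$. For $(x,y)\in V$ let $z=y+\varepsilon x^{d-2}$. Since $0<z-y\le m^{-2}<1/2$, the unique integer nearest to $z$ is $y$. Define
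$$\varphi(x,y)=\bigl(x,\ x^2,\ \dots,\ x^{d-3},\ z,\ xz,\ z^2-(z-y)^2\bigr)\in\mathbb R^d,\qquad P=\operatorname{conv}\varphi(V).$$
The map $\varphi$ is injective, because $z$ determines $y$.

Fix a line $L=L_{a,b}$ with at least $d$ points, and consider
$$h=(z-ax-b)^2-(z-y)^2=\bigl[z^2-(z-y)^2\bigr]-2a\,xz-2b\,z+a^2x^2+2ab\,x+b^2 .$$
Since $d-3\ge2$, the second expression shows that $h$ is an affine function of $\varphi(x,y)$. Since $ax+b$ is an integer, the first expression shows that $h\ge0$ on $V$, with equality exactly when $ax+b=y$. Hence $Q_L=\operatorname{conv}\varphi(L)$ is a proper face of $P$.

The last coordinate has coefficient $1$ in $h$, so deleting it maps the hyperplane $h=0$ isomorphically onto $\mathbb R^{d-1}$. For $(x,y)\in L$, the remaining coordinates are
$$\bigl(x,\ \dots,\ x^{d-3},\ \ \varepsilon x^{d-2}+ax+b,\ \ \varepsilon x^{d-1}+ax^2+bx\bigr).$$
This is the image of $(x,x^2,\dots,x^{d-1})$ under an invertible triangular affine map. By (A), $Q_L$ is a cyclic $(d-1)$-polytope with vertex set $\varphi(L)$.

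So $P$ is a $d$-polytope and $Q_L$ is one of its facets. Every point of $V$ lies on a horizontal line with $m\ge d$ points, so the vertex set of $P$ is all of $\varphi(V)$.

**The sphere.** By (B), triangulate $\partial P$ without new vertices. The proper faces of each $Q_L$ are simplices, so a triangulation without new vertices never subdivides them. We may therefore retriangulate each $Q_L$ without affecting anything else. By (A) and (C), we can do this so that the marked $d$-subset of $L$ spans one of the simplices.

The result is a simplicial $(d-1)$-sphere with vertex set $\varphi(V)$ in which every marked set is a facet. This proves Theorem 1. ∎

## 3. Proof of Corollary 2

For every $d\ge2$,
$$n\,\mu_d(n)\ \text{ is nondecreasing in } n. \tag{1}$$

To see this, obtain $\Delta'$ from $\Delta$ by replacing a facet $F$ with the cone over its boundary from a new vertex $v$. A transversal of $\Delta'$ that avoids $v$ meets $F$, so it is a transversal of $\Delta$. A transversal that contains $v$ becomes a transversal of $\Delta$ when $v$ is replaced by any vertex of $F$. Thus $\tau(\Delta')\ge\tau(\Delta)$, which proves (1).

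Now let $d\ge 5$, let $n$ be large, and put $m=\lfloor n^{1/(d+4)}\rfloor$. Theorem 1 and (1) give
$$\mu_d(n)\ \ge\ \Bigl(1-\frac{2d}{m}\Bigr)\Bigl(\frac m{m+1}\Bigr)^{d+4}\ \ge\ 1-\frac{3d+4}{m}.\qquad ∎$$

## 4. Three-dimensional spheres: proof of Theorem 3

Fix $m>8$, and let $D=m^6$, $V=(\mathbb Z/m)^D$ and $n=|V|$. Let $e_1,\dots,e_D$ be the standard generators. In this section, a *line* is a coset of one of the subgroups $\langle e_i\rangle$.

The lines in each direction partition $V$ into $n/m$ blocks of size $m$, and two distinct lines share at most one point. By the Lemma with $d=4$, we can mark a $4$-subset of each line so that every subset of $V$ of size at least $8n/m$ contains a marked set.

We will make the marked sets into quadrilaterals on a surface, inflate these to tetrahedra, and stack many copies of the result in $S^3$.

**Step 1: a surface.** Consider the directed graph on $V$ with the $nD$ edges $v\to v+e_i$. Each line spans a directed $m$-cycle, and these cycles partition the edges.

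A *zigzag* is obtained by always following an edge of direction $i$ with the edge of direction $i+1 \pmod D$. If we start at $v$ in direction $1$, then after $qD+r$ steps, where $0\le r<D$, we are at
$$v+q(e_1+\dots+e_D)+e_1+\dots+e_r .$$
For $0\le q<m$ these points are distinct: the last coordinate determines $q$, and the other coordinates then determine $r$. The walk closes after $mD$ steps. So the zigzags are simple cycles of length $mD$. They also partition the edges, so there are $n/m$ of them.

Glue a polygon to each line and to each zigzag, and call the result $M$. Each edge lies in exactly two polygons. At a vertex, write $i^+$ and $i^-$ for the outgoing and incoming edges of direction $i$. Corners of line polygons join $i^+$ to $i^-$, and corners of zigzag polygons join $i^-$ to $(i+1)^+$. So the corners form the single cycle
$$1^+,\,1^-,\,2^+,\,2^-,\,\dots,\,D^+,\,D^-.$$
Hence $M$ is a closed connected surface. It is orientable: orient the line polygons along their edges and the zigzag polygons against their edges.

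**Step 2: two triangulations.** Cone each zigzag polygon from a new vertex. In each line polygon, draw the inscribed quadrilateral on the four marked vertices, and triangulate the rest of the polygon by diagonals. Color one diagonal of each quadrilateral red and the other blue. Adding all red diagonals gives a triangulation $R$ of $M$. Adding all blue diagonals instead gives a triangulation $B$.

Two points of a line lie on no other line, so no diagonal has the same endpoints as any other edge or diagonal. Hence $R$ and $B$ are simplicial complexes on the same $n+n/m$ vertices. Moreover, no blue diagonal is an edge of $R$, and no red diagonal is an edge of $B$.

Let $K$ be the simplicial complex consisting of $R$, $B$ and the tetrahedra on the marked sets. Topologically, $K$ is $M$ with each marked quadrilateral inflated to a tetrahedron. One side of $K$ is $R$, and the other side is $B$.

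**Step 3: a stack.** Let $k\ge1$. Place $2k$ disjoint parallel copies of $K$ in $M\times\mathbb R$, facing alternately up and down. From bottom to top, their sides read
$$(R,B),\ (B,R),\ \dots,\ (R,B),\ (B,R).$$
Each gap between consecutive copies is a complex of prisms, either $R\times[0,1]$ or $B\times[0,1]$. Give it the standard product triangulation, which has no new vertices.

Every face added in a gap has vertices in both adjacent copies of $K$, so it duplicates no other face. We obtain a simplicial triangulation of $M\times[0,1]$ with $2k(n+n/m)$ vertices and with $R$ on both ends.

**Step 4: closing up.** Being a closed connected orientable surface, $M$ embeds piecewise linearly in $S^3$ and cuts it into two compact pieces $H_0$ and $H_1$.

Each $H_j$ has a triangulation whose boundary is $R$ and is an induced subcomplex. To construct it, take any triangulation of $H_j$ whose boundary is a subdivision $R'$ of $R$. Attach a collar $M\times[0,1]$ with $R'$ on the attaching end and $R$ on the free end. Triangulate the collar by coning each prism $\sigma\times[0,1]$, for $\sigma\in R$, from an interior point, in order of increasing dimension.

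Let $c$ be the total number of interior vertices of these two triangulations. It does not depend on $k$. Inserting the stack between $H_0$ and $H_1$ gives a simplicial $3$-sphere $\Delta_k$ with
$$N_k=2k(n+n/m)+c$$
vertices.

**Step 5: counting.** The sphere $\Delta_k$ contains $2k$ disjoint copies of $V$, and in each copy every marked set is a facet. A transversal therefore omits fewer than $8n/m$ vertices of each copy. Hence $\tau(\Delta_k)>2k(n-8n/m)$.

Since $N_{k+1}/N_k\to1$, letting $k\to\infty$ and using (1) gives
$$\liminf_{N\to\infty}\mu_4(N)\ \ge\ \frac{m-8}{m+1}.$$
As $m$ was arbitrary, Theorem 3 follows. ∎
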